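\documentclass[11pt]{report}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ne}{\mathbf{N}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{chapter}

\title{Short proofs for two variational problems\\ with lack of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

Finite-dimensional reduction and blow-up analysis are the usual remedies when a variational problem lacks compactness. Cora's thesis \cite{Co} applies them to two problems:

\smallskip
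\noindent 1) closed plane curves with prescribed curvature, or $H$-loops;

\noindent 2) radial nodal solutions of the fractional Brezis--Nirenberg problem.
\smallskip

\noindent The thesis has nine main statements, Theorems 1.1.1--1.1.5 and 2.1.1--2.1.4. The fifth also has a quantitative form, Theorem 1.3.1. We prove all of them at full strength, without relying on the lemmas of \cite{Co}. There are three independent arguments.

The immersed loops with radial curvature (Section \ref{s:imm}) come from one initial value problem, two reflections and the intermediate value theorem. This replaces the Lyapunov--Schmidt reduction and the energy expansions of \cite{Co} and \cite{CC}.

For loops with prescribed area (Section \ref{s:area}) we keep the strategy of \cite{Co}, but remove most of its machinery.

For the fractional problem (Chapter \ref{c:frac}) we compare spherical averages of the kernel of $(-\Delta)^s$. This replaces the uniform $L^\infty$ bounds, the passage to the local equation and the boundary analysis of \cite{Co,CI1}. It also gives more: for small $\lambda$, the solutions change sign exactly once for every $s\in(0,1)$.

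\chapter{The $H$-loop problem}

\section{Introduction}

We identify $\R^2$ with $\mathbb C$. A regular curve $U$ has curvature $\K(U)=i\dot U\cdot\ddot U/|\dot U|^3$. An \emph{$H$-loop} is a closed regular $C^2$ curve with $\K(U)=H(U)$. The signed area of a $1$-periodic curve is $\A(u)=\frac12\int_0^1u\cdot i\dot u\de t$, which is positive for clockwise circles. Given $\tau\ne0$, we first look for a $1$-periodic regular $C^2$ curve $u$ and a number $\lambda$ such that
\begin{equation}\label{P}
\A(u)=\tau,\qquad \K(u)=H(u)-\lambda .
\end{equation}

Goldman and Novaga \cite{GN} treated periodic curvatures by geometric measure theory, and Musina \cite{Mu} treated asymptotically constant ones by a Nehari manifold. More recently, Caldiroli and Capietto \cite{CCa} obtained loops for almost every multiple of such curvatures by a mountain pass argument.

We consider continuous functions $H$ of two kinds.
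\begin{itemize}
\item[(P)] $H$ is $\Z^2$-periodic with mean $[H]$, and $|H-[H]|_\infty<2\sqrt2$.
\item[(C)] $H\to H^\infty\in\R$ at infinity, $|H-H^\infty|_{(2,1)}<2\sqrt\pi$, and $\pm(H-H^\infty)<0$ on nonempty open cones $\Gamma_\pm$.
\end{itemize}
Here $|G|_{(2,1)}=\int_0^\infty G^*(t)t^{-1/2}\de t$ is the Lorentz norm, $G^*$ being the decreasing rearrangement of $|G|$. The hypotheses of \cite{Co} are stronger: they require H\"older continuity, and have $(2/\pi)^{3/2}$ in place of $2\sqrt\pi$. The theorems of this chapter are numbered as in \cite{Co}.

\begin{teo}\label{t1}
Under (P), problem \eqref{P} has a solution for every $\tau\neq0$.
\end{teo}

\begin{teo}\label{t2}
Under (C), problem \eqref{P} has a solution for every $\tau\neq0$.
\end{teo}

The statement in \cite{Co} also lists $\tau=0$. The solutions meant there are the constant maps, which trivially solve equation \eqref{EL} below.

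\begin{teo}\label{t3}
Let $H_1$ satisfy (P), let $H_2$ satisfy (C), and let $\tau_1>0$. There is $\varepsilon_0>0$ such that \eqref{P}, with $H=\varepsilon H_1+H_2$, has a solution whenever $0<\varepsilon\le\varepsilon_0$ and $0<|\tau|\le\tau_1$.
\end{teo}

\begin{teo}\label{t4}
Assume (P) with $[H]=0$, or (C) with $H^\infty=0$. Then \eqref{P} has a sequence of solutions with $\tau\to0$ and $|\lambda|\to\infty$, and another with $\tau\to\infty$ and $\lambda\to0$.
\end{teo}

The last result concerns radial curvatures.

\begin{teo}\label{t5}
Let $H(p)=h(|p|)$ be of class $C^1$, with $h(s)\to1$ as $s\to\infty$. There are $H$-loops of class $C^3$ outside every disc. In particular, there are infinitely many.
\end{teo}

In \cite{Co} this is proved for $h(s)\approx1+As^{-\gamma}$ with $\gamma>1$, under further conditions on the remainder and on $h''$. Those conditions are needed, in weaker form, only to describe the shape of the loops (Theorem \ref{t6}). The published version \cite{CC} also proceeds by Lyapunov--Schmidt reduction.

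Our ingredients here are classical. A curve with radial curvature is symmetric about its apsidal lines, and it closes up when the apsidal angle is a rational multiple of $\pi$; see Singer \cite{Si} and Berger \cite{Be} for such curves. We compute this angle by the guiding centre drift of plasma physics \cite{No}.

\smallskip
\textbf{Notation.} We write $H^1=H^1(\R/\Z;\R^2)$, $[u]=\int_0^1u$ and $\D(u)=(\int_0^1|\dot u|^2)^{1/2}$. The letter $C$ stands for positive constants.

\section{Loops with prescribed area}\label{s:area}

As in \cite{Co}, we minimize at fixed area and test the loss of compactness with a Jordan curve placed in a cone. Working throughout with the functional $\D$ of \cite{BCG} makes the theory of parametric integrals unnecessary.

Adding a constant to $H$ only changes $\lambda$. So we assume that $[H]=0$ in (P) and $H^\infty=0$ in (C).

\begin{lemma}\label{field}
Under (P) or (C) there is a continuous field $Q$ with $\dv Q=H$ in distributions and $|Q|_\infty<1$. It is periodic under (P), and it vanishes at infinity under (C).
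\end{lemma}

\begin{proof}
Assume (P) and put $M=|H|_\infty$. If $f$ is $1$-periodic with mean $\bar f$, $|f|\le M$, and $I$ is an arc of length $\ell$ in $\R/\Z$, then
\[
\Big|\int_I(f-\bar f)\Big|=\Big|(1-\ell)\int_If-\ell\int_{I^c}f\Big|\le2M\ell(1-\ell)\le\frac M2.
\]
Hence the primitive of $f-\bar f$ whose maximum and minimum are opposite is bounded by $M/4$. Let $m(y)=\int_0^1H(x,y)\de x$. Take as components of $Q$ this primitive of $H(x,y)-m(y)$ in $x$, and this primitive of $m(y)$ in $y$. Then $|Q|_\infty\le\sqrt2M/4<1$.

Assume (C), and put $Q_G(p)=\frac1{2\pi}\int\frac{p-q}{|p-q|^2}G(q)\de q$. The rearrangement of $1/|q|$ is $\sqrt{\pi/t}$, so the Hardy--Littlewood inequality gives $|Q_G|_\infty\le|G|_{(2,1)}/(2\sqrt\pi)$; compare \cite{Ci}. The functions $G_k=(|H|-1/k)^+\sign H$ are continuous and compactly supported, and $|H-G_k|_{(2,1)}\to0$. Thus $Q=Q_H$ is the uniform limit of the fields $Q_{G_k}$, which are continuous, vanish at infinity and have divergence $G_k$.
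\end{proof}

For continuous $Q$ and $H=\dv Q$, put $\A_H(u)=\int_0^1Q(u)\cdot i\dot u\de t$. This functional is weakly sequentially continuous on $H^1$, because weak convergence in $H^1$ implies uniform convergence. Stokes' formula, applied to mollifications of $Q$, gives
\[
\A_H(u+\varphi)-\A_H(u)=\int_0^1\!\!\int_0^1H(u+\theta\varphi)\,\varphi\cdot i(\dot u+\theta\dot\varphi)\de\theta\de t .
\]
Hence $\A_H$ is of class $C^1$, with $\A_H'(u)[\varphi]=\int_0^1H(u)\varphi\cdot i\dot u\de t$. Likewise, if $u$ is a regular Jordan curve with interior $\Omega$, then $\A_H(u)=\sign\A(u)\int_\Omega H$. Set
\[
\E_H=\D+\A_H,\qquad S_H(\tau)=\inf\{\E_H(u): u\in H^1,\ \A(u)=\tau\}.
\]

\begin{prop}\label{min}
Let $H=H_1+H_2$, where $H_j=\dv Q_j$ is bounded and continuous. Suppose that $Q_1$ is continuous and periodic, $Q_2$ is continuous and vanishes at infinity, and $q:=|Q_1|_\infty+|Q_2|_\infty<1$. Let $\tau\ne0$. If $Q_2=0$, or if $S_H(\tau)<S_{H_1}(\tau)$, then $S_H(\tau)$ is attained. Every minimizer $u$ solves \eqref{P} with constant speed $D=\D(u)$, and
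\begin{equation}\label{bounds}
2\sqrt{\pi|\tau|}\le D\le\frac{1+q}{1-q}\,2\sqrt{\pi|\tau|},\qquad |2\lambda\tau-D|\le|H|_\infty D^2 .
\end{equation}
\end{prop}

\begin{proof}
We have $(1-q)\D\le\E_H\le(1+q)\D$. The isoperimetric inequality gives $\D(u)\ge2\sqrt{\pi|\A(u)|}$, with equality for circles. This proves the bounds on $D$, and shows that $\D$ is bounded along a minimizing sequence $u_k$.

If $Q_2=0$, integer translations make $[u_k]$ bounded. In the other case $[u_k]$ is bounded already, since otherwise $\A_{H_2}(u_k)\to0$ along a subsequence and $S_H(\tau)\ge S_{H_1}(\tau)$. So $u_k$ has a weak limit point, which is a minimizer.

Since $\A'(u)[u]=2\tau\ne0$, there is $\lambda$ with $\E_H'(u)=\lambda\A'(u)$. This is the weak form of
\begin{equation}\label{EL}
\ddot u=\D(u)\,(H(u)-\lambda)\,i\dot u .
\end{equation}
It follows that $u\in C^2$, $|\dot u|\equiv D$ and $\K(u)=H(u)-\lambda$. Testing with $u-[u]$, whose modulus is at most $D$, gives the last inequality.
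\end{proof}

\begin{proof}[Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}]
Theorem \ref{t1} is the case $Q_2=0$ of the proposition.

For the other two, suppose that $S_{H_1}(\tau)$ is attained by a Jordan curve $v$. Some translate $v+z$, $z\in\Z^2$, lies with its interior in $\Gamma_{\sign\tau}$. Then $\A_{H_2}(v+z)<0$, so $S_{H_1+H_2}(\tau)<S_{H_1}(\tau)$ and the proposition applies. For $H_1=0$ we can take $v$ to be a circle, which proves Theorem \ref{t2}.

For Theorem \ref{t3}, take $\varepsilon$ so small that $\varepsilon|Q_1|_\infty+|Q_2|_\infty<1$, and let $v$ attain $S_{\varepsilon H_1}(\tau)$. By \eqref{bounds}, $D=2\sqrt{\pi|\tau|}\,(1+O(\varepsilon))$ and
\[
D\,\K(v)=D(\varepsilon H_1(v)-\lambda)=-\frac{D^2}{2\tau}+O(\varepsilon)=-2\pi\sign\tau+O(\varepsilon),
\]
uniformly along the curve and for $0<|\tau|\le\tau_1$. So for small $\varepsilon$ the curvature never vanishes, and the total curvature $\int_0^1D\,\K(v)\de t\in2\pi\Z$ equals $\pm2\pi$. Such a curve is a convex Jordan curve.
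\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We have just seen that $S=S_H$ is attained for every $\tau\ne0$. By \eqref{bounds}, $|\lambda|\ge\sqrt{\pi/|\tau|}-C$, which gives the first sequence.

For a minimizer $u$ of area $\tau>0$, put $u_t=[u]+t(u-[u])$. It has area $t^2\tau$. The derivative of $\E_H(u_t)$ is bounded by $D+t|H|_\infty D^2$, and it equals $2\lambda\tau$ at $t=1$. The bound shows that $S$ is continuous on $(0,\infty)$. Also $0\le S(\tau)\le4\sqrt{\pi\tau}$.

Given $T>0$, let $g(\tau)=11\,T^{-3/2}(\tau-2T)^2$. Since $g(T)=g(3T)>S(2T)$, the minimum of $S+g$ on $[T,3T]$ is attained at an interior point $\tau$. For a minimizer of that area, $\E_H(u_t)+g(t^2\tau)$ has a local minimum at $t=1$. Hence $|\lambda|=|g'(\tau)|\le22/\sqrt T$. Now let $T\to\infty$.
\end{proof}

\section{Immersed curves of prescribed radial curvature}\label{s:imm}

\begin{teo}\label{t6}
Let $H(p)=h(|p|)$ be of class $C^1$, and suppose that, as $s\to\infty$,
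\begin{equation}\label{hyp}
h(s)=1+As^{-\gamma}+Bs^{-\gamma-\beta}+o(s^{-\gamma-1}),\qquad h'(s)=O(s^{-\gamma}),
\end{equation}
where $A\ne0$, $B\in\R$ and $\gamma,\beta>0$. Put $\sigma=\sign A$ and $T_n=2\pi n/(n-\sigma)$. For every large real $n$ there are $R_n>0$ and a $T_n$-periodic function $\phi_n\in C^3(\R)$ such that, with
\[
U_n(t)=R_ne^{i\sigma t/n}+e^{it},\qquad \Ne_n=i\dot U_n/|\dot U_n|,
\]
the curve $U_n+\phi_n\Ne_n$ is regular and has curvature $H$ at every point. Moreover,
\[
R_n^{\gamma+2}/n\to|A|\gamma/2,\qquad \|\phi_n\|_{C^3}\le Cn^{-\gamma/(\gamma+2)} .
\]
\end{teo}

For integer $n$ the curve has period $2\pi n=(n-\sigma)T_n$. Its rotation index is $n$, so it is not embedded. Real values of $n$ give the normal graphs constructed in \cite{CC}.

The hypotheses of \cite[Theorems 1.1.5 and 1.3.1]{Co} imply \eqref{hyp}. The expansion is immediate: take $B=0$ if the exponent $\beta$ of \cite{Co} exceeds $1$, and absorb $B$ into $A$ if it is $0$. The bound on $h'$ follows from the bound assumed on $h''$, because $|h'(s)|\le|h(s+1)-h(s)|+\sup_{[s,s+1]}|h''|$.

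\subsection{The reflection argument}

Here we only assume that $h\to1$. For large $R$, let $X$ solve
\begin{equation}\label{ivp}
\ddot X=iH(X)\dot X,\qquad X(0)=R+1,\qquad\dot X(0)=i .
\end{equation}
Then $|\dot X|=1$, so $X$ is defined on $\R$. It is of class $C^3$ and has curvature $H(X)$. For $|t|\le8$ we have $\big||X|-R\big|\le9$. Integrating the identity $\dot X(t)=i\exp\big(i\int_0^th(|X|)\big)$, we get
\begin{equation}\label{close}
\|X-c\|_{C^2[-8,8]}\le C\sup_{|s-R|\le9}|h(s)-1|,\qquad\text{where } c(t)=R+e^{it}.
\end{equation}

\begin{lemma}\label{refl}
There are continuous functions $T(R)\to2\pi$ and $\Delta(R)\to0$, as $R\to\infty$, such that $X(t+T)=e^{i\Delta}X(t)$ for all $t$.
\end{lemma}

\begin{proof}
By \eqref{close}, $X\cdot\dot X/R\to-\sin t$ in $C^1[-8,8]$. So this function has exactly one zero in $[2,4]$, which we call $T/2$. The zero is simple, hence continuous in $R$, and it tends to $\pi$. Put $\Delta=2\arg X(T/2)$, with the principal argument. Then $\Delta$ is continuous and tends to $0$.

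The equation in \eqref{ivp} is invariant under time reversal combined with reflection in a line through the origin. At the times $0$ and $T/2$ the velocity is orthogonal to $X$. Uniqueness for the initial value problem therefore gives
\[
X(t)=\overline{X(-t)},\qquad X(t)=e^{i\Delta}\,\overline{X(T-t)} .
\]
Combining the two identities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
On any half-line $(R_0,\infty)$, either $\Delta$ vanishes identically or its range contains a nontrivial interval. In both cases $\Delta(R)\in2\pi\mathbb Q$ for some $R>R_0$. The corresponding curve is closed and lies in the annulus $\big||p|-R\big|\le9$.
\end{proof}

\subsection{Proof of Theorem \ref{t6}}

\emph{Step 1: the angle.} Put $k=h(R)$ and $Z=X+i\dot X/k$. Then
\[
\dot Z=k^{-1}\big(h(R)-h(|X|)\big)\dot X,\qquad Z(0)=R+o(1),\qquad Z(T)=e^{i\Delta}Z(0).
\]
Uniformly on $[0,8]$ we have $|X|=R+\cos t+o(1)$ and $\dot X=ie^{it}+o(1)$. So \eqref{hyp} gives $h(R)-h(|X|)=A\gamma R^{-\gamma-1}(\cos t+o(1))$. Integrating $\dot Z$ over $[0,T]$, we find
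\[
(e^{i\Delta}-1)(R+o(1))=A\gamma R^{-\gamma-1}\Big(\int_0^{2\pi}ie^{it}\cos t\de t+o(1)\Big).
\]
The integral equals $i\pi$, and thus
\begin{equation}\label{drift}
\Delta(R)=\pi A\gamma R^{-\gamma-2}(1+o(1)).
\end{equation}
For large $n$, the intermediate value theorem now gives $R=R_n$ such that $\Delta(R_n)=\sigma T_n/n$ and $|A|\gamma/4<R_n^{\gamma+2}/n<|A|\gamma$. By \eqref{drift}, $R_n^{\gamma+2}/n\to|A|\gamma/2$. Since $T_n-\sigma T_n/n=2\pi$, we also have
\begin{equation}\label{equiv}
U_n(t+T_n)=e^{i\Delta}U_n(t).
\end{equation}

\emph{Step 2: the normal graph.} It remains to reparametrize $X$. Put $\delta=n^{-\gamma/(\gamma+2)}$, so that $R^{-\gamma}$ and $R/n$ are $O(\delta)$. By \eqref{close}, the derivative of \eqref{ivp} and the bound on $h'$,
\[
\|X-c\|_{C^3[-8,8]}+\|U_n-c\|_{C^4[-8,8]}\le C\delta .
\]
Hence, for $|t|\le4$ and $|\xi-t|\le1$,
\[
(X(\xi)-U_n(t))\cdot\dot U_n(t)=\sin(\xi-t)+E(t,\xi),\qquad\|E\|_{C^3}\le C\delta .
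\]
For each $t$ this expression has exactly one zero $\xi(t)$ in that range, and the zero is simple. So $\xi\in C^3$, and differentiating $\xi=t-\arcsin E(t,\xi)$ three times gives $\|\xi-t\|_{C^3[-4,4]}\le C\delta$. By construction,
\[
X\circ\xi=U_n+\phi_n\Ne_n,\qquad\text{where }\phi_n=(X\circ\xi-U_n)\cdot\Ne_n,
\]
and $\|\phi_n\|_{C^3[-4,4]}\le C\delta$.

Both $T$ and $T_n$ tend to $2\pi<8$. Lemma \ref{refl}, identity \eqref{equiv} and the uniqueness of the zero show that $\xi(t+T_n)=\xi(t)+T$ whenever $t$ and $t+T_n$ lie in $[-4,4]$. This rule extends $\xi$ to an increasing $C^3$ diffeomorphism of $\R$, and then $\phi_n$ is $T_n$-periodic. \qed

\chapter{The fractional Brezis--Nirenberg problem}\label{c:frac}

\section{Introduction}

Let $s\in(0,1)$, $N>6s$, $R>0$ and $p=2N/(N-2s)$. Consider
\begin{equation}\label{BN}
(-\Delta)^su=\lambda u+|u|^{p-2}u\ \text{ in }B_R,\qquad u=0\ \text{ in }\R^N\setminus B_R .
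\end{equation}
Its energy is $I(u)=\frac12\|u\|_s^2-\frac\lambda2|u|_2^2-\frac1p|u|_p^p$. A \emph{least energy radial nodal solution} is a weak solution that minimizes $I$ over the set $\mathcal M$ of radial $v\in H^s(\R^N)$ which vanish outside $B_R$ and satisfy $v^\pm\ne0$ and $I'(v)[v^\pm]=0$.

These solutions were constructed and studied for small $\lambda$ by Cora and Iacopetti \cite{CI1}, whose results form Chapter 2 of \cite{Co}. Theorems 2.1.1--2.1.3 there assert that:
\begin{itemize}
\item $u(0)\ne0$ if $s>1/2$;
\item $u$ changes sign at most twice, and its zeros in $0\le|x|<R$ are sign changes, except possibly for the origin when there is only one sign change;
\item $u$ changes sign exactly once if $N\ge7$ and $s$ is close to $1$.
\end{itemize}
The sequel \cite{CI2} treats slightly subcritical problems for all $s$, and notes that its proofs adapt to \eqref{BN}. It obtains a single sign change assuming that there is a family of solutions depending continuously on $s$. The following theorem contains all three assertions above.

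\begin{teo}\label{f1}
There is $\bar\lambda>0$ such that, for $0<\lambda<\bar\lambda$, every least energy radial nodal solution satisfies, up to a change of sign,
\[
u>0\ \text{ for }|x|<r,\qquad u<0\ \text{ for }r<|x|<R,
\]
for some $r\in(0,R)$. If $N\ge7$, the same $\bar\lambda$ works for all $s\in[3/4,1)$.
\end{teo}

The next statement is \cite[Theorem 2.1.4]{Co}. Its hypothesis of a single sign change is now automatic.

\begin{teo}\label{f2}
Let $s>1/2$, and let $u=u_\lambda$ be as in Theorem \ref{f1}. Put $M_\pm=|u^\pm|_\infty$, and let $\rho$ be any radius at which $u=-M_-$. As $\lambda\to0^+$,
\[
M_\pm\to\infty,\qquad r,\rho\to0,\qquad M_+/M_-\to\infty .
\]
Moreover, $M_+^{-1}u^+(M_+^{-2/(N-2s)}x)$ converges in $C^{0,\alpha}_{loc}(\R^N)$, for every $\alpha<s$, to the standard bubble centred at $0$ with value $1$ there.
\end{teo}

The obstacle is that two nodal regions of the same sign interact with the wrong sign, so one of them might carry little energy. We show that an intermediate region of the opposite sign outweighs this interaction (Lemma \ref{shield}). Section \ref{s:ext} is the argument of Frank, Lenzmann and Silvestre \cite{FL,FLS}, in the form given to it in \cite{CI1}. Fall and Weth \cite{FW2} used a related link between a single sign change and the sign of $w(0)\int w$ for second radial eigenfunctions $w$.

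\smallskip
\textbf{Notation.} Put $\kappa=(N-2s)/2$, $\nu=(N+2s)/2$ and $\|f\|_s^2=\int|\xi|^{2s}|\hat f|^2$. The scalar product is $(\cdot,\cdot)_s$, and $\D^s$ is the completion of $C_c^\infty(\R^N)$. We identify radial functions with functions of $|x|$.

\section{Preliminary results}

For $f\ge0$ put $\Phi_f(x)=C_{N,s}\int f(y)|x-y|^{-N-2s}\de y$, where $C_{N,s}$ is the constant in the definition of $(-\Delta)^s$. This constant is bounded for $s\in(0,1)$. If $f,g\ge0$ and $fg=0$, then
\begin{equation}\label{inter}
(f,g)_s=-\int g\,\Phi_f\le0 .
\end{equation}
We use the following standard facts.

\begin{itemize}
\item[(F1)] For $0<s\le1$ and $N>2s$, we have $S_s|f|_p^2\le\|f\|_s^2$ on $\D^s$. The best constant $S_s$ is continuous in $s$. The optimizers are the multiples of translates and dilates of $(1+|x|^2)^{-\kappa}$ \cite{Li,CT}. For fixed $s$, a normalized optimizing sequence has a subsequence which, after translations and dilations, converges in $L^p$ to an optimizer \cite[Theorem 1.3]{PP}. The Kelvin transform $f\mapsto|x|^{-2\kappa}f(x/|x|^2)$ preserves both norms \cite{FW1}.

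\item[(F2)] If $N\ge2$, $1/2<s<N/2$ and $f\in\D^s$ is radial, then $|x|^\kappa|f(x)|\le C\|f\|_s$, with $C$ locally bounded in $s$ \cite[Proposition 1]{CO}.

\item[(F3)] Weak solutions of \eqref{BN} are bounded \cite{IMS}. They are continuous on $\R^N$, and locally of class $C^{2s+\epsilon}$ in $B_R$, where the equation holds pointwise. Also, $\|v\|_{C^{0,s}(B_1)}\le C(|v|_\infty+\|(-\Delta)^sv\|_{L^\infty(B_2)})$ \cite{RS}.

\item[(F4)] The Caffarelli--Silvestre extension $W(x,y)$ of a solution $u$ is continuous on $\{y\ge0\}$, vanishes at infinity, is real analytic for $y>0$, and has the symmetries of $u$. Let $\mathcal B(v,w)=d_s\int y^{1-2s}\nabla v\cdot\nabla w$, with the usual constant $d_s$. For compactly supported $w$ of finite energy \cite{CS,FL},
\[
\mathcal B(w,w)\ge\|w(\cdot,0)\|_s^2,\qquad\mathcal B(W,w)=(u,w(\cdot,0))_s .
\]
If $x\in B_R$ and $W\ge0$ near $(x,0)$, then the conormal derivative $\lambda u+|u|^{p-2}u$ is nonnegative there. Hence either $u(x)>0$ or $W\equiv0$ near $(x,0)$ \cite[Remark 4.2]{CaS}.
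\end{itemize}

From now on $u=u_k$ is a sequence of least energy radial nodal solutions with $\lambda=\lambda_k\to0^+$, in one of two regimes:
\begin{center}
(a) $s=\sigma$ is fixed;\qquad (b) $N\ge7$ and $s=s_k\in[3/4,1)$ tends to $\sigma\in[3/4,1]$.
\end{center}
We omit the index $k$ and put $\Sigma=S_\sigma^{N/2\sigma}$. It suffices to prove the conclusions of both theorems along a subsequence of every such sequence.

\section{Asymptotic analysis of the energy}

If $f\ne0$ vanishes outside $B_R$, H\"older's inequality gives the implication
\begin{equation}\label{mass}
S_s|f|_p^2\le\lambda|f|_2^2+|f|_p^p\quad\Longrightarrow\quad|f|_p^p\ge\big(S_s-\lambda|B_R|^{2s/N}\big)^{N/2s}=\Sigma-o(1).
\end{equation}
We call a sequence of nonnegative radial functions $f\in\D^s$ \emph{optimal} if $|f|_p^p\to\Sigma$ and $\|f\|_s^2\le\Sigma+o(1)$.

\begin{lemma}\label{energy}
The sequences $u^+$ and $u^-$ are optimal.
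\end{lemma}

\begin{proof}
Testing \eqref{BN} with $u^\pm$ and using \eqref{inter} gives $\|u^\pm\|_s^2\le\lambda|u^\pm|_2^2+|u^\pm|_p^p$. By \eqref{mass}, it remains to show that $|u|_p^p=\frac Ns I(u)\le2\Sigma+o(1)$.

Fix $\epsilon>0$. By cutting off and dilating an optimizer, choose a radial $f\ge0$ in $C_c^\infty(B_R\setminus\{0\})$ with $\|f\|_s^2\le(S_\sigma+\epsilon)|f|_p^2$ for large $k$. Put $g=\delta^{-\kappa}f(\cdot/\delta)$. For small fixed $\delta$ the supports are disjoint, and $\eta:=-(f,g)_s$ satisfies $0<\eta\le C\delta^\nu\le\epsilon\|f\|_s^2$.

The function $I(\alpha f-\beta g)=I(\alpha f)+I(\beta g)+\alpha\beta\eta$ has a positive maximum on $\{\alpha,\beta\ge0\}$. Since $\eta>0$, the maximum is not on an axis. So it is attained at an element of $\mathcal M$. Using $2\alpha\beta\le\alpha^2+\beta^2$, we get
\[
I(u)\le2\max_{t\ge0}\Big(\frac{1+\epsilon}2t^2\|f\|_s^2-\frac{t^p}p|f|_p^p\Big)\le\frac{2s}N\big((1+\epsilon)(S_\sigma+\epsilon)\big)^{N/2s}.\qedhere
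\]
\end{proof}

In regime (a), every optimal sequence $f$ has a subsequence and scales $\delta>0$ such that
\begin{equation}\label{profile}
\delta^\kappa f(\delta\,\cdot)\to V\ \text{ in }L^p,\qquad\text{with }V>0\text{ everywhere}.
\end{equation}
Indeed, the translations in (F1) are $O(\delta)$ and can be dropped. Otherwise $f$, being even, would have mass $\Sigma-o(1)$ in each of two disjoint balls.

\begin{lemma}\label{spread}
Let $f$ be optimal, and let $t=t_k>0$.
\begin{itemize}
\item[(i)] If $f=0$ in $B_t$, then $t^{-\nu}\int f\to\infty$.
\item[(ii)] If $f=0$ outside $B_t$, then $t^{\nu}\int f\,|y|^{-N-2s}\de y\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The Kelvin transform turns (ii) into (i). For (i), rescale so that $t=1$, and suppose that $\int f$ is bounded along a subsequence.

In regime (a), the positivity of $V$ in \eqref{profile} forces $\delta\to\infty$. Fatou's lemma gives $\int f\ge c\,\delta^\nu$ with $c>0$, a contradiction.

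In regime (b), (F2) gives $f\le C|x|^{-\kappa}$ for $|x|\ge1$. So $f$ is bounded in $L^1\cap L^\infty$ and in $H^{3/4}$. A subsequence converges to some $F$, almost everywhere and weakly in $L^2$. Since $\int_{|x|>L}f^p\le CL^{-\nu}\int f$, bounded convergence gives $\int F^{2N/(N-2\sigma)}=\Sigma$. Weak lower semicontinuity on bounded sets of frequencies gives $\|F\|_\sigma^2\le\Sigma$. Thus $F$ is an optimizer that vanishes in $B_1$, contrary to (F1).
\end{proof}

\section{Nodal components of the extension}\label{s:ext}

\begin{lemma}\label{alt}
For large $k$, there are no radii $0\le t_1<t_2<t_3<t_4<R$ at which the conditions $u>0$ and $u\le0$ hold alternately, in either order. The same is true of $-u$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of $\{W>0\}$ in the closed half-space, and let $f$ be the restriction of $W\mathbf 1_\Omega$ to $\{y=0\}$. For $\epsilon>0$, the function $w=(W-\epsilon)^+\mathbf 1_\Omega$ has compact support and finite energy. By (F4),
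\[
S_s|w(\cdot,0)|_p^2\le\mathcal B(w,w)=\mathcal B(W,w)\le\lambda|f|_2^2+|f|_p^p .
\]
Since $w\ne0$ for small $\epsilon$, this shows that $f\neq0$. Letting $\epsilon\to0$ and using \eqref{mass}, we get $|f|_p^p\ge\Sigma-o(1)$. By Lemma \ref{energy}, $\{W>0\}$ is therefore connected, and likewise $\{W<0\}$. Their images $P$ and $G$ in the quadrant of the variables $(|x|,y)$ are path connected.

If $t<R$ and $u(t)\le0$, then $(t,0)\in\overline G$. Otherwise $W\ge0$ near that point, and (F4) with analyticity would give $W\equiv0$.

Suppose that four such radii exist. Join the two points where $u>0$ by a path in $P$. The other two points lie in $\overline G$ and off this path. So they can be joined by a second path, made of two short segments and a path in $G$, which misses the first. But two paths in a closed half-plane with interlacing endpoints on its boundary must meet.
\end{proof}

\section{Proof of Theorem \ref{f1}}

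Let $m(t)$ be the mean of $C_{N,s}|e_1-y|^{-N-2s}$ over the sphere $|y|=t<1$. This kernel is subharmonic in $y\ne e_1$, so $m$ is positive and nondecreasing. For radial $f\ge0$, averaging over spheres gives
\begin{equation}\label{avg}
\Phi_f(x)=|x|^{-N-2s}\int_{|y|<|x|}m\Big(\frac{|y|}{|x|}\Big)f(y)\de y+\int_{|y|>|x|}m\Big(\frac{|x|}{|y|}\Big)\frac{f(y)}{|y|^{N+2s}}\de y .
\end{equation}

\begin{lemma}\label{shield}
Let $b$ be $u^+$ or $u^-$, and suppose that it is supported in $r_1\le|x|\le r_2$, where $0\le r_1<r_2\le R$ depend on $k$. Put $a=|u|\mathbf 1_{\{|x|<r_1\}}$ and $c=|u|\mathbf 1_{\{|x|>r_2\}}$. For large $k$,
\[
\Phi_a(x)<\Phi_b(x)\ \text{ if }|x|>r_2,\qquad\Phi_c(x)<\Phi_b(x)\ \text{ if }|x|<r_1\text{ or }x=0 .
\]
\end{lemma}

\begin{proof}
Since $|u|_p$ is bounded, H\"older's inequality gives $\int a\le Cr_1^\nu$ and $\int c\,|y|^{-N-2s}\le Cr_2^{-\nu}$. By Lemmas \ref{energy} and \ref{spread},
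\[
\int a<\int b,\qquad\int c\,|y|^{-N-2s}<\int b\,|y|^{-N-2s}
\]
for large $k$. Now use \eqref{avg}. If $|x|>r_2$, the factor $m$ is at most $m(r_1/|x|)$ on the support of $a$, and at least that on the support of $b$. If $|x|<r_1$ or $x=0$, it is at most $m(|x|/r_2)$ on the support of $c$, and at least that on the support of $b$.
\end{proof}

\emph{Step 1: for large $k$, the sets $\{u>0\}$ and $\{u<0\}$ are intervals of $[0,R)$.} By symmetry, it suffices to treat the first. If it is not an interval, there are $t<t'<t''$ with $u(t)>0$, $u(t')\le0$ and $u(t'')>0$. By Lemma \ref{alt}, $u>0$ on $[0,t]\cup[t'',R)$. Let $r_1$ and $r_2$ be the first and last points of $[0,R)$ where $u\le0$. By Lemma \ref{alt} again, $u\le0$ on $[r_1,r_2]$, and $r_1<r_2$ because $u^-\ne0$.

Thus $u=a-b+c$ with $b=u^-$, in the notation of Lemma \ref{shield}. The functions $a$ and $c$ are nonzero. They belong to $H^s$, being products of $u^+$ with smooth cut-offs. Testing \eqref{BN} with $c$, and using \eqref{inter} and Lemma \ref{shield}, we get
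\[
\lambda|c|_2^2+|c|_p^p=\|c\|_s^2+\int c\,(\Phi_b-\Phi_a)\ge\|c\|_s^2 .
\]
The same holds with $a$ and $c$ exchanged. By \eqref{mass}, $|u^+|_p^p=|a|_p^p+|c|_p^p\ge2\Sigma-o(1)$. This contradicts Lemma \ref{energy}.

\emph{Step 2: there is only one zero in $[0,R)$.} After a change of sign, $\{u>0\}$ has right endpoint $r$ and $\{u<0\}=(r',r'')$, where $0<r\le r'<r''\le R$. At a point $x\in B_R$ where $u(x)=0$, equation \eqref{BN} reads $\mathrm{P.V.}\int u(y)|x-y|^{-N-2s}\de y=0$. If $x=0$, or if $x$ is outside the support of $u$, this means that
\begin{equation}\label{bal}
\Phi_{u^+}(x)=\Phi_{u^-}(x).
\end{equation}
Lemma \ref{shield} with $b=u^+$, $r_1=0$ and $r_2=r$ excludes \eqref{bal} at $x=0$. Hence $u(0)>0$. With $b=u^-$, $r_1=r'$ and $r_2=r''$, it excludes \eqref{bal} for $|x|>r''$. Hence $r''=R$. Finally, by \eqref{avg}, $\Phi_{u^+}$ is strictly decreasing and $\Phi_{u^-}$ is nondecreasing on $(r,r')$. Hence $r=r'$. \qed

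\section{Proof of Theorem \ref{f2}}

We are in regime (a). Let $\delta_\pm$ be the scales in \eqref{profile} for $u^\pm$. The limits are positive everywhere, while $u^+$ vanishes outside $B_r$ and $u^-$ vanishes outside $B_R$. Hence $\delta_+/r\to0$ and $\delta_-\to0$. Also by \eqref{profile}, $M_\pm\ge c\,\delta_\pm^{-\kappa}\to\infty$ for some $c>0$. By (F2), $M_-\rho^\kappa\le C$. Therefore $r<\rho\to0$ and $M_+/M_-\ge C^{-1}(r/\delta_+)^\kappa\to\infty$.

Put $v(x)=M_+^{-1}u(M_+^{-1/\kappa}x)$. Then $v$ is bounded in $\D^s$, $|v|\le1$, and $v^-\to0$ uniformly. In balls that exhaust $\R^N$ it solves $(-\Delta)^sv=\lambda M_+^{2-p}v+|v|^{p-2}v$. By (F3), $v$ and $v^+$ are bounded in $C^{0,s}_{loc}$. So, along a subsequence, both converge in $C^{0,\alpha}_{loc}$ to a radial solution $V\in\D^s$ of $(-\Delta)^sV=V^{p-1}$, with $V\ge0$.

By (F2) the points where $v=1$ stay bounded, so $\max V=1$. Fatou's lemma for $v^+$ gives
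\[
S_s|V|_p^2\le\|V\|_s^2=|V|_p^p\le\Sigma .
\]
Since $V\ne0$, equality holds throughout. By (F1), $V=(1+|x|^2/\mu^2)^{-\kappa}$, where $\mu$ is determined by $|V|_p^p=\Sigma$. This is the standard bubble with $V(0)=1$. \qed

\begin{thebibliography}{99}

\bibitem{Be} A. Berger, On planar curves with position-dependent curvature, J. Dynam. Differential Equations (2022), doi:10.1007/s10884-022-10168-9.

\bibitem{BCG} F. Bethuel, P. Caldiroli, M. Guida, Parametric surfaces with prescribed mean curvature, Rend. Sem. Mat. Univ. Politec. Torino 60 (2002), 175--231.

\bibitem{CaS} X. Cabr\'e, Y. Sire, Nonlinear equations for fractional Laplacians, I, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 23--53.

\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CCa} P. Caldiroli, A. Capietto, Planar closed curves with prescribed curvature, arXiv:2407.01062.

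\bibitem{CC} P. Caldiroli, G. Cora, On the dynamics of a charged particle in magnetic fields with cylindrical symmetry, J. Differential Equations 267 (2019), 3952--3976.

\bibitem{CO} Y. Cho, T. Ozawa, Sobolev inequalities with symmetry, Commun. Contemp. Math. 11 (2009), 355--365.

\bibitem{Ci} A. Cianchi, Maximizing the $L^\infty$ norm of the gradient of solutions to the Poisson equation, J. Geom. Anal. 2 (1992), 499--515.

\bibitem{Co} G. Cora, Nonlinear variational problems with lack of compactness, Ph.D. thesis, arXiv:1901.08337.

\bibitem{CI1} G. Cora, A. Iacopetti, On the structure of the nodal set and asymptotics of least energy sign-changing radial solutions of the fractional Brezis--Nirenberg problem, arXiv:1708.06149.

\bibitem{CI2} G. Cora, A. Iacopetti, Sign-changing bubble-tower solutions to fractional semilinear elliptic problems, arXiv:1904.02738.

\bibitem{CT} A. Cotsiolis, N. K. Tavoularis, Best constants for Sobolev inequalities for higher order fractional derivatives, J. Math. Anal. Appl. 295 (2004), 225--236.

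\bibitem{FW1} M. M. Fall, T. Weth, Nonexistence results for a class of fractional elliptic boundary value problems, J. Funct. Anal. 263 (2012), 2205--2227.

\bibitem{FW2} M. M. Fall, T. Weth, Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation, arXiv:2405.02120.

\bibitem{FL} R. L. Frank, E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\R$, Acta Math. 210 (2013), 261--318.

\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. 69 (2016), 1671--1726.

\bibitem{GN} M. Goldman, M. Novaga, Volume-constrained minimizers for the prescribed curvature problem in periodic media, Calc. Var. Partial Differential Equations 44 (2012), 297--318.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, $H^s$ versus $C^0$-weighted minimizers, NoDEA 22 (2015), 477--497.

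\bibitem{Li} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{Mu} R. Musina, Planar loops with prescribed curvature: existence, multiplicity and uniqueness results, Proc. Amer. Math. Soc. 139 (2011), 4445--4459.

\bibitem{No} T. G. Northrop, \emph{The Adiabatic Motion of Charged Particles}, Interscience, 1963.

\bibitem{PP} G. Palatucci, A. Pisante, Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces, arXiv:1302.5923; Calc. Var. Partial Differential Equations 50 (2014), 799--829.

\bibitem{RS} X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{Si} D. A. Singer, Curves whose curvature depends on distance from the origin, Amer. Math. Monthly 106 (1999), 835--841.

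\end{thebibliography}
\end{document}
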